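\documentclass[pre,aps,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Localization transition in dynamical large deviations of the fractional Ornstein-Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large values of the area $A_n=\int_{-T}^{T}x^n(t)\,dt$, $n\geq 3$, of the fractional Ornstein-Uhlenbeck process are known to come from localized paths when the Hurst exponent $H$ is below $1-1/n$, and from delocalized paths when it is above. On the boundary Valov and Meerson observed numerically an optimal path of width about $T^{1/3}$. Here we solve the problem on and near this boundary. We prove that the conditioned process is close to an extremal function of the sharp Sobolev inequality, and that its width minimizes an explicit function of one variable. The same function gives the logarithm of the tail probability beyond the leading order. This proves the $T^{1/3}$ law and gives its coefficient. The law holds for the conditioned process only when the area exceeds a threshold which grows faster than $T$. At smaller areas the width exponent varies continuously between $1/3$ and $1$. In the window $H-1+1/n=O(T^{-2/3})$ we obtain an exact equation of state for the width. It exhibits a line of first-order transitions, ending in a critical point, which the optimal fluctuation method misses. We also extend the results to other Gaussian processes, for which the exponent $1/3$ changes.
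\end{abstract}

\maketitle

\section{Introduction}

Rare values of a time-integrated observable depend on the whole history of a system, and the histories which produce them can change abruptly with the parameters \cite{Touchette}. For a centered stationary Gaussian process $x(t)$ a standard example is the area
\begin{equation}
A_n=\int_{-T}^{T}x^n(t)\,dt,\qquad n=3,4,\ldots .
\end{equation}
Its tail is usually studied by the optimal fluctuation method (OFM), which replaces the probability by the weight of the most likely path. For the Ornstein-Uhlenbeck (OU) process Nickelsen and Touchette \cite{NT} found that this path has a $T$-independent duration and an action proportional to $A_n^{2/n}$. Meerson \cite{Meerson} extended this to short-correlated Gaussian processes. Smith \cite{Smith} showed that the Gaussian fluctuations are separated from this tail by a first-order dynamical phase transition (DPT).

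Long memory makes wide paths competitive. For the fractional OU (fOU) process with Hurst exponent $H$, Valov and Meerson \cite{VM1} obtained a phase diagram with the boundary $H_*=1-1/n$. The optimal path is localized for $H<H_*$, and it fills the time window for $H>H_*$. At $H=H_*$ their scaling argument allows any width $T^\chi$, while their numerical solutions for $n=3,4,5$ suggested $\chi=1/3$. Their later work \cite{VM2} extended Smith's DPT to long-correlated processes, using the same leading-order action. A leading-order large-deviation principle for Hermite polynomials of fractional Gaussian noise, with the same threshold, was announced in Ref.~\cite{Savitskii}. We know of no derivation of $\chi$, nor of a description of how one phase turns into the other. The leading order cannot settle these questions, because at $H_*$ it is invariant under a change of the width.

Here we settle both, for the true probability as well as for the OFM. We use units in which the relaxation rate and the variance of $x$ are $1$, and study the event and the action
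\begin{equation}
\mathcal A=\{A_n-\langle A_n\rangle\geq A\},\qquad S=-\ln\Prob(\mathcal A),
\end{equation}
in the joint limit
\begin{equation}\label{limit}
T\to\infty,\qquad a\equiv A/(2T)\to\infty,\qquad \delta\equiv H-H_*\to0 .
\end{equation}
No relation between the three rates is assumed. In Section~\ref{action} we prove that the conditioned process is close to a multiple of $[1+(t-\tau)^2/\ell^2]^{H-1}$, which we call a bubble of width $\ell$, and that
\begin{equation}\label{Psi}
S\simeq S_0A^{2/n}\exp\Big[\min_\ell\Psi(\ell)\Big],\qquad
\Psi(\ell)=-2\delta\ln\ell+\frac{n-1}{2n^2\ell^2}+\frac{4\ell}{\pi nT}-\frac2n\,\mathcal B(\ell).
\end{equation}
The constant $S_0$ and the function $\mathcal B$ are explicit, and the error is bounded in Eq.~(\ref{main}). The four terms of $\Psi$ come from the distance to the boundary, the finite relaxation rate, the finite time window, and the fluctuations around the bubble. The last term is absent from the OFM.

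Section~\ref{width} works out the consequences. For $H=H_*$ and very large $A$ the width and the action are
\begin{equation}\label{border}
\ell\simeq\ell_0\equiv\left[\frac{\pi(n-1)T}{4n}\right]^{1/3},\qquad
S=\frac{\Gamma^2(1-1/n)}{2}\left(\frac{A}{2\pi}\right)^{2/n}\left[1+\frac{3(n-1)+o(1)}{2n^2\ell_0^2}\right].
\end{equation}
This proves that $\chi=1/3$. At smaller areas the fluctuations broaden the bubble. For $A=T^\beta$ with $\beta>1$ we find $\ell=T^{\chi+o(1)}$, where
\begin{equation}\label{chi}
\chi=\max\left\{\frac13,\ 1-(\beta-1)\min\left(1,\frac{2}{n-2}\right)\right\}.
\end{equation}
In the window $\delta=O(T^{-2/3})$ the ratio $z=\ell/\ell_0$ obeys the equation of state
\begin{equation}\label{state}
\Delta=z-z^{-2}-wz^r ,
\end{equation}
where $\Delta\propto\delta T^{2/3}$, $w\propto A^{-2/n}$, and $r=1/3$ for $n=3$, $r=2/n$ for $n\geq4$. Below a critical value of $\Delta$ the width jumps as $A$ is varied. This DPT occurs at $A\gg T$, between two bubbles, so it is different from that of Refs.~\cite{Smith,VM2}.

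Two ingredients of the proof are borrowed. The reduction to the parameters of a bubble is a standard tool for equations with a critical exponent \cite{Rey,BE,CFW}. See Refs.~\cite{Guo,DK} for concentration in related deterministic nonlocal problems. Shifting the Gaussian measure and bounding the remainder is the Laplace method \cite{BenArous}, which we combine with Gaussian isoperimetry \cite{Borell,Ledoux}. Two Appendices contain the technical estimates.

\section{Fractional OU process and the Sobolev bubble}

The fOU process is the stationary solution of $\dot x+\gamma x=\sqrt{2D}\,\xi(t)$, where $\xi$ is fractional Gaussian noise \cite{CKM,VM1}. Its variance is $\sigma^2=D\Gamma(2H+1)\gamma^{-2H}$. We set $\gamma=\sigma=1$. Dimensions are restored by $T\to\gamma T$, $\ell\to\gamma\ell$ and $A\to\gamma A/\sigma^n$. The spectral density is then
\begin{equation}
\kappa_\omega=2\sin(\pi H)\,\frac{|\omega|^{1-2H}}{1+\omega^2}.
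\end{equation}
Below, $H$ is close to $H_*\geq2/3$, and $C$ denotes positive constants depending only on $n$. The covariance is the convolution of $e^{-|t|}/2$ with $|t|^{2H-2}/\Gamma(2H-1)$, so that
\begin{equation}\label{cov}
0\leq\kappa(t)\leq\min\left(1,\,C|t|^{2H-2}\right).
\end{equation}
The action of a path $h$ is $\|h\|^2/2$, where the Cameron-Martin norm is given by
\begin{equation}
\|h\|^2=[h]^2+[h']^2,\qquad [h]^2=\frac{1}{4\pi\sin\pi H}\int|\omega|^{2H-1}|\hat h(\omega)|^2d\omega .
\end{equation}
Since the variance is $1$, we have $\sup|h|\leq\|h\|$. Let
\begin{equation}
p=\frac1{1-H},\qquad U(y)=(1+y^2)^{-1/p},\qquad c=\frac{[U]^2}{\pi}.
\end{equation}
The phase boundary is the point $p=n$. We use three known facts.

(i) The sharp Sobolev inequality, dual to Lieb's Hardy-Littlewood-Sobolev inequality \cite{Lieb}, reads
\begin{equation}\label{Sob}
[h]^2\geq\pi^{-2/p}[U]^2\|h\|_{L^p}^2,\qquad [U]=2^{H-1}\Gamma(H).
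\end{equation}
Equality holds precisely for multiples of translates and dilates of $U$. The corresponding scalar product obeys $[U,h]=c\int U^{p-1}h\,dy$. For fixed $H$, the difference of the two sides of the inequality is at least a positive constant times the squared $[\,\cdot\,]$-distance from $h$ to the set of extremals (Theorem 1 of Ref.~\cite{CFW}).

(ii) Put $y=\tan(\varphi/2)$. The functions $U\cos j\varphi$ and $U\sin j\varphi$ diagonalize the form $[v]^2$ relative to the form $c\int U^{p-2}v^2dy$. The eigenvalues are $\lambda_j=\Gamma(j+H)\Gamma(1-H)/[\Gamma(j+1-H)\Gamma(H)]$ (Proposition 1 of Ref.~\cite{CFW}). In particular $\lambda_1=p-1$ and $\lambda_1/\lambda_2=(2-H)/(1+H)$. Therefore
\begin{equation}\label{gap}
c(p-1)\int U^{p-2}v^2dy\leq\frac{2-H}{1+H}\,[v]^2+C\sum_{i=0}^2Y_i(v)^2,
\end{equation}
where $Y_0(v)$, $Y_1(v)$ and $Y_2(v)$ are the integrals of $U^{p-1}v$ against $1$, $\cos\varphi$ and $\sin\varphi$, with respect to $dy$. Note that $Y_1(U)=Y_2(U)=0$. Since $U'=-(U/p)\sin\varphi$, we also obtain
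\begin{equation}\label{Uprime}
[U']^2=\tfrac12H(1-H)[U]^2 .
\end{equation}

(iii) Let $G$ be a closed set of paths with $\Prob(G)\geq1/2$, and let $d(x)=\min\{\|h\|:x-h\in G\}$. Gaussian isoperimetry \cite{Borell,Ledoux} gives
\begin{equation}\label{iso}
\Prob(d>s)\leq e^{-s^2/2},\qquad s\geq0 .
\end{equation}
As the path space we take the separable Banach space of continuous functions which are $o(\ln|t|)$ at infinity. All the functionals used below are continuous on it.

\section{Action near the phase boundary}
\label{action}

\subsection{General}

Let $J=\int U^ndy$, which tends to $\pi$ as $\delta\to0$. The bubble with parameters $\theta=(\ell,\tau)$ and total area $A$ is
\begin{equation}
x_\theta(t)=\frac1\mu\,U\!\left(\frac{t-\tau}{\ell}\right),\qquad \mu=\left(\frac{J\ell}{A}\right)^{1/n}.
\end{equation}
Adding the unconditioned process to it increases the mean area. With $Z$ a standard normal variable, the relative gain is
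\begin{equation}\label{B}
\mathcal B_\theta=\frac1A\int_{-T}^T\left[\langle(x_\theta+Z)^n\rangle-x_\theta^n-\langle Z^n\rangle\right]dt
=\frac1J\sum_{1\leq j<n/2}\binom{n}{2j}(2j-1)!!\,\mu^{2j}\int_IU^{n-2j}dy .
\end{equation}
Here $I$ is the image of $(-T,T)$ under $y=(t-\tau)/\ell$. The function $\mathcal B(\ell)$ in Eq.~(\ref{Psi}) is $\mathcal B_\theta$ at $\tau=0$. We also define
\begin{equation}
S_0=2^{2H-3}\,\Gamma^2(H)\,J^{-2/n},\qquad E(\ell)=|\delta|+\ell^{-2}+\ell/T+\mathcal B(\ell)+a^{-7/6}.
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix an integer $n\geq3$ and a small $\epsilon>0$. In the limit (\ref{limit}) one eventually has}
\begin{equation}\label{main}
\min_{1\leq\ell\leq T}(\Psi-\epsilon E)\ \leq\ \ln\frac{S}{S_0A^{2/n}}\ \leq\ \min_{1\leq\ell\leq T}(\Psi+\epsilon E).
\end{equation}
\emph{Conditionally on $\mathcal A$, with probability tending to $1$, there are a sign (plus for odd $n$) and a point $\theta=(\ell,\tau)$, with $1\leq\ell\leq T$ and $|\tau|<T$, such that}
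\begin{equation}\label{shape}
\int_{-T}^T|x\mp x_\theta|^ndt\leq\epsilon A,\qquad \Psi(\ell)-\epsilon E(\ell)\leq\min(\Psi+\epsilon E).
\end{equation}

The rest of this section proves the theorem. For given $\theta$ we rescale every path as $\tilde h(y)=\mu h(\tau+\ell y)$. The bubble becomes $U$, and
\begin{equation}
\|h\|^2=N\|\tilde h\|_\ell^2,\qquad \|v\|_\ell^2=[v]^2+\ell^{-2}[v']^2,\qquad N=(A/J)^{2/n}\ell^{-2\delta}=\mu^{-2}\ell^{2/p}.
\end{equation}
We write $(\cdot,\cdot)_\ell$ for the scalar product of $\|\cdot\|_\ell$, and $|\cdot|_n$ for the norm in $L^n(I)$. The event $\mathcal A$ is $F(\tilde x)\geq0$, where
\begin{equation}
F(u)=\int_I\left(u^n-\mu^n\langle Z^n\rangle\right)dy-J .
\end{equation}
Let
\begin{equation}
q=\frac1\pi\int_{y\notin I}\frac{dy}{1+y^2},\qquad E_\theta=|\delta|+\ell^{-2}+q+\mathcal B_\theta+a^{-7/6},\qquad\delta_+=\max(\delta,0).
\end{equation}
Since $\mu^n|I|=J/a$, H\"older's inequality gives $\mathcal B_\theta=O(a^{-2/n})$ uniformly in $\theta$.

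Along a sequence obeying (\ref{limit}), we call $\theta$ \emph{admissible} if
\begin{equation}\label{adm}
\ell\to\infty,\qquad q\to0,\qquad \delta\ln\ell-\delta_+\ln T\to0 .
\end{equation}
An estimate proved for every admissible sequence holds uniformly on any family which satisfies (\ref{adm}) uniformly. Admissible points exist. Take $\tau=0$, with $\ell=\min(|\delta|^{-1/2},T^{1/2})$ if $\delta\leq0$, and $T/\ell=\min(1/\delta,T^{1/2})$ if $\delta>0$. Up to $o(1)$, the function $\Psi\pm\epsilon E+2\delta_+\ln T$ is a sum of three nonnegative terms on $[1,T]$. They all tend to zero exactly when $(\ell,0)$ is admissible. Hence the minimizers in Eq.~(\ref{main}) are admissible, as are the widths allowed by Eq.~(\ref{shape}).

For admissible $\theta$ we have $E_\theta\to0$ and, by Appendix~\ref{appB},
\begin{equation}\label{emb}
|v|_n\leq C\|v\|_\ell .
\end{equation}
Also $\mathcal B_\theta\geq\mu^2/C$, so that $CNE_\theta\geq N\ell^{-2}+\ell^{2/p}\geq N^{1/(p+1)}$. As $N\geq A^{1/n}$ eventually, this gives
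\begin{equation}\label{logs}
\ln^2A=o(NE_\theta).
\end{equation}

\subsection{Expansion around a bubble}

Let $\theta$ be admissible, and let $X$ be the rescaled unconditioned process. The Cameron-Martin formula states that, for any set $\mathcal C$ of paths,
\begin{equation}\label{CM}
\Prob(\tilde x\in\mathcal C)=e^{-N\|U\|_\ell^2/2}\left\langle e^{-N(U,X)_\ell}\,\mathbf 1_{\{U+X\in\mathcal C\}}\right\rangle .
\end{equation}
Define
\begin{equation}
Y(v)=\int_IU^{n-1}v\,dy,\qquad Y_*=\frac\pi n\,(q-\mathcal B_\theta).
\end{equation}
In Appendix~\ref{appA} we construct a closed set $G$, with $\Prob(X\in G)\geq1/2$, which has the following properties. Each $g\in G$ obeys
\begin{equation}\label{good}
|g|_n=o(1),\qquad |Y(g)|+|Y_1(g)|+|Y_2(g)|\leq CN^{-1/2}.
\end{equation}
If $X=g+v$ with $g\in G$ and $|v|_n=o(1)$, then
\begin{align}
F(U+X)&=n\left[Y(X)-Y_*\right]+\binom n2\int_IU^{n-2}v^2dy+o\left(E_\theta+\|v\|_\ell^2\right),\label{expF}\\
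(U,X)_\ell&=cY(X)+o\left(E_\theta+\|v\|_\ell^2\right).\label{expU}
\end{align}
We always choose the decomposition with the smallest $\|v\|_\ell$. Then $d^2=N\|v\|_\ell^2$ obeys Eq.~(\ref{iso}).

These formulas suggest that the event requires $Y(X)\simeq Y_*$. By Eqs.~(\ref{Uprime}) and (\ref{CM}) the corresponding action is
\begin{equation}\label{Stheta}
S_\theta=N\left(\tfrac12\|U\|_\ell^2+cY_*\right)=S_0A^{2/n}\ell^{-2\delta}\left[1+\frac{H(1-H)}{2\ell^2}+\frac2n(q-\mathcal B_\theta)\right].
\end{equation}
At $\tau=0$ we have $q=(2/\pi)\arctan(\ell/T)$, and therefore
\begin{equation}\label{Szero}
S_{(\ell,0)}=S_0A^{2/n}\exp\left[\Psi(\ell)+o(E(\ell))\right].
\end{equation}
We now establish this action from both sides.

\subsection{Upper bound on the action}
\label{upper}

Let $\zeta\to0$ slowly, and consider the two conditions
\begin{equation}
\zeta E_\theta\leq Y(X)-Y_*\leq2\zeta E_\theta,\qquad d^2\leq\zeta^2NE_\theta .
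\end{equation}
If $\zeta$ decreases slowly enough, they imply $F(U+X)\geq0$, by Eqs.~(\ref{emb}) and (\ref{expF}). They also imply $(U,X)_\ell=cY_*+o(E_\theta)$.

The variable $Y(X)$ is centered Gaussian, with variance between $1/(CN)$ and $C/N$. So the first condition has probability at least $C^{-1}N^{-1/2}\exp(-CNE_\theta^2)$. The second fails with probability at most $\exp(-\zeta^2NE_\theta/2)$. This is negligible in comparison if $\zeta^2\gg E_\theta+\ln A/(NE_\theta)$, which Eq.~(\ref{logs}) allows. Equation~(\ref{CM}) now gives
\begin{equation}
S\leq S_\theta+o(NE_\theta).
\end{equation}
Taking $\theta=(\ell,0)$ at the minimizer of $\Psi+\epsilon E$ proves the right inequality in Eq.~(\ref{main}). In particular,
\begin{equation}\label{rough}
S\leq[1+o(1)]\,S_0A^{2/n}T^{-2\delta_+}.
\end{equation}

\subsection{Lower bound near one bubble}
\label{lower}

Let $\epsilon_1\to0$ be arbitrary. Denote by $\mathcal A_\theta$ the part of $\mathcal A$ on which
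\begin{equation}
|\tilde x-U|_n\leq\epsilon_1,\qquad |Y_1(\tilde x)|,\ |Y_2(\tilde x)|\leq2N^{-1/2}\ln A .
\end{equation}
Suppose that $U+X\in\mathcal A_\theta$. Then $|v|_n=o(1)$, so Eqs.~(\ref{expF}) and (\ref{expU}) apply. By Eqs.~(\ref{logs}) and (\ref{good}), $Y_1(v)^2+Y_2(v)^2=o(E_\theta)$. Since $p\to n$ and $q\to0$, the H\"older and Sobolev inequalities give
\begin{equation}
Y_0(v)=Y(v)+o(\|v\|_\ell),\qquad \int_IU^{n-2}v^2dy\leq\int U^{p-2}v^2dy+o(\|v\|_\ell^2).
\end{equation}
Moreover $|Y(X)|\leq C|X|_n=o(1)$, and hence $Y_0(v)^2=o(|Y(X)|+E_\theta+\|v\|_\ell^2)$.

We insert these bounds and Eq.~(\ref{gap}) into the constraint $F(U+X)\geq0$. As $(2-H)/(1+H)\leq4/5+o(1)$, the result is
\begin{equation}
cY(X)+o(|Y(X)|)\geq cY_*-\left[\tfrac25+o(1)\right]\|v\|_\ell^2-o(E_\theta).
\end{equation}
The second term on the left can be removed at the cost of a factor $1+o(1)$ on the right. Since $Y_*=O(E_\theta)$, Eq.~(\ref{expU}) then yields
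\begin{equation}\label{pathwise}
(U,X)_\ell\geq cY_*-0.45\,\|v\|_\ell^2-o(E_\theta).
\end{equation}
By Eq.~(\ref{iso}), $\langle\exp(0.45\,d^2)\rangle\leq10$. Equation~(\ref{CM}) therefore gives
\begin{equation}\label{local}
\Prob(\mathcal A_\theta)\leq\exp\left[-S_\theta+o(NE_\theta)\right].
\end{equation}

Moving $\tau$ to $0$ decreases $q$ and increases $\mathcal B_\theta$, because $U$ is even and decreasing in $|y|$. So it decreases $S_\theta-\epsilon'NE_\theta$ for any small $\epsilon'>0$. Equations (\ref{logs}), (\ref{Szero}) and (\ref{local}) then imply that eventually
\begin{equation}\label{local2}
\Prob(\mathcal A_\theta)\leq A^{-5}\exp\left[-S_0A^{2/n}e^{\Psi(\ell)-\epsilon E(\ell)}\right].
\end{equation}

\subsection{Summation over bubbles}

Consider the grid of points $\theta$ with $1\leq\ell\leq T$ and $|\tau|\leq T$ for which $\ln\ell$ and $\tau$ are integer multiples of $1/A$. It has at most $A^4$ points. Let $G_0$ be the set of paths $g$ such that $\int_{-T}^T|g|^ndt\leq CT$ and, at every grid point, $|Y_i(\tilde g)|\leq N^{-1/2}\ln A$ for $i=1,2$. The variables $N^{1/2}Y_i(X)$ are centered Gaussian with bounded variance. Hence $\Prob(G_0)\geq1/2$ for a suitable $C$.

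By Eq.~(\ref{iso}), outside an event of probability $e^{-S}/A$ we can write $x=g+h$ with $g\in G_0$ and $\|h\|^2/2\leq S+\ln A$. If also $x\in\mathcal A$, then Eq.~(\ref{rough}) and $a\to\infty$ give
\begin{equation}\label{nearopt}
\tfrac12\|h\|^2\leq[1+o(1)]\,S_0A^{2/n}T^{-2\delta_+},\qquad \int_{-T}^Th^ndt\geq[1-o(1)]A .
\end{equation}
Appendix~\ref{appB} shows that such a path is nearly a bubble. Precisely, there are an admissible $\theta$ and a sign (plus for odd $n$) such that
\begin{equation}\label{nearbubble}
|\tilde h\mp U|_n\to0,\qquad [\tilde h\mp U]\to0,\qquad Y_1(\tilde h)=Y_2(\tilde h)=0 .
\end{equation}
Moving $\theta$ to a neighboring grid point preserves the two limits and changes $Y_{1,2}(\tilde h)$ by $O(1/A)$. Thus $\pm x\in\mathcal A_\theta$ for a suitable $\epsilon_1\to0$, and
\begin{equation}
e^{-S}\leq e^{-S}/A+2\sum_\theta\Prob(\mathcal A_\theta).
\end{equation}
The sum runs over a uniformly admissible set of at most $A^4$ points. With Eq.~(\ref{local2}) this proves the left inequality in Eq.~(\ref{main}).

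Finally, by Eq.~(\ref{local2}) and the right inequality in Eq.~(\ref{main}), the points which violate the second condition in Eq.~(\ref{shape}) contribute at most $2e^{-S}/A$. This proves Eq.~(\ref{shape}) and completes the proof.

\section{Width of the conditioned process}
\label{width}

We say that the conditioned process has width $\ell_*$ if Eq.~(\ref{shape}) holds, with conditional probability tending to $1$, for some $\epsilon\to0$ and with $\ell/\ell_*\to1$.

\subsection{Scaling window}

Assume that $\delta\ln T\to0$ and that $(\ell,0)$ is admissible. Put $L=T/\ell$, so that $\mu^n=J/(2aL)$. The sum in Eq.~(\ref{B}) has a single term for $n=3$ and $4$. For $n\geq5$ the term with $U^{n-2}$ is of order $\mu^2$. To bound the others, note that $\int_IU^jdy$ is $O(L^{1-2j/n})$ for $j<n/2$ and $O(\ln L)$ otherwise. The terms containing $U^j$ with $2\leq j\leq n-4$ are therefore $o(\mu^2)$. The term linear in $U$ is $O(\mu a^{-1+2/n})=o(\mu^2+a^{-7/6})$. Up to $o(E)$ we obtain
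\begin{equation}\label{Basym}
\frac2n\mathcal B(\ell)\simeq
\begin{cases}
12\left(\ell T/\pi A^2\right)^{1/3}, & n=3,\\[2pt]
6\left(\ell/\pi A\right)^{1/2}\ln(T/\ell), & n=4,\\[2pt]
\pi^{-1}(n-1)B_n\left(\pi\ell/A\right)^{2/n}, & n\geq5,
\end{cases}
\qquad B_n=\frac{\sqrt\pi\,\Gamma(1/2-2/n)}{\Gamma(1-2/n)} .
\end{equation}
For $n\neq4$ the right side has the form $\nu\ell^r$, with $r$ as in Eq.~(\ref{state}). For $n=4$ we set $\nu=4(\pi A)^{-1/2}\ln T$. The same form then holds for $\ell$ of order $T^{1/3}$, and $C\nu\ell^r$ is an upper bound elsewhere.

With $\ell_0$ from Eq.~(\ref{border}), define
\begin{equation}
\eta=\frac{n-1}{2n^2\ell_0^2},\qquad \Delta=\frac\delta\eta,\qquad w=\frac{r\nu\ell_0^r}{2\eta}\equiv\left(\frac{A_\times}{A}\right)^{2/n}.
\end{equation}
The crossover area $A_\times$ is of order $T^{5/3}$ for $n=3$, $T^{5/3}\ln^2T$ for $n=4$, and $T^{(n+1)/3}$ for $n\geq5$.

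Let $\Delta$ and $w$ tend to finite limits. Then $a^{-7/6}=o(\eta)$. Substituting $\ell=\ell_0z$ in the theorem and letting $\epsilon\to0$, we find
\begin{equation}\label{scaling}
S=S_0A^{2/n}\ell_0^{-2\delta}\left[1+\eta f(\Delta,w)+o(\eta)\right],\qquad
f(\Delta,w)=\min_{z>0}\left(z^{-2}+2z-2\Delta\ln z-\frac{2w}{r}z^r\right).
\end{equation}
The ratio $\ell/\ell_0$ concentrates on the minimizers, which solve Eq.~(\ref{state}).

\subsection{$H=1-1/n$}

For $A\gg A_\times$ we have $\Delta=0$ and $w\to0$, so $z=1$ and $f=3$. This is Eq.~(\ref{border}). For $n=3$ its leading term is $0.226\,\gamma^2A^{2/3}/D$ in the original units. The flat trial path of Ref.~\cite{VM1} gives the coefficient $1/4$.

For $T\ll A\ll A_\times$ the term $\ell^{-2}$ is negligible at the minimum. Balancing the last two terms of $\Psi$ gives the width
\begin{equation}\label{wide}
\ell_*=\begin{cases}
3^{3/2}\pi\,T^2/A, & n=3,\\
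9\pi\,(T^2/A)\ln^2(A/T), & n=4,\\
\left[(n-1)B_nT/2\right]^{n/(n-2)}(\pi/A)^{2/(n-2)}, & n\geq5 .
\end{cases}
\end{equation}
Here $E(\ell_*)$ is of order $\ell_*/T\gg a^{-7/6}$, so the theorem determines both the width and the correction to the action:
\begin{equation}
S=S_0A^{2/n}\left[1-\frac{4(1-r)+o(1)}{\pi nr}\,\frac{\ell_*}{T}\right].
\end{equation}
The correction has changed sign compared with Eq.~(\ref{border}). Equations (\ref{border}), (\ref{scaling}) and (\ref{wide}) give Eq.~(\ref{chi}). In particular, the width depends on the order of the limits $a\to\infty$ and $T\to\infty$.

\subsection{First-order transition}

Fix $\Delta$ and write Eq.~(\ref{state}) as $w=W(z)$, where $W(z)=z^{-r}(z-z^{-2}-\Delta)$. The derivative of the function minimized in Eq.~(\ref{scaling}) has the sign of $W(z)-w$. The function $W$ goes from $-\infty$ to $\infty$, and
\begin{equation}
z^{1+r}W'(z)=(1-r)z+(2+r)z^{-2}+r\Delta .
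\end{equation}
The right side is convex. Its minimum is located at $z_c$ and vanishes at $\Delta=\Delta_c$, where
\begin{equation}
z_c=\left(\frac{4+2r}{1-r}\right)^{1/3},\qquad \Delta_c=-\frac{3(1-r)}{2r}\,z_c,\qquad w_c\equiv W(z_c)\big|_{\Delta_c}=\frac{3z_c^{1-r}}{r(2+r)} .
\end{equation}
For $n=3$ these are $z_c=7^{1/3}$, $\Delta_c=-3\cdot7^{1/3}$ and $w_c=27\cdot7^{-7/9}$.

For $\Delta>\Delta_c$ the minimizer is unique, and it depends smoothly on $w$. For $\Delta<\Delta_c$ the function $W$ has two turning points. At both of them $W=z^{-r}(z+2z^{-2})/r>0$. When $w$ lies between these two values there are two local minima, $z_1<z_2$. The difference of their heights is strictly monotone in $w$, since each height has the derivative $-2z_i^r/r$, and it changes sign on this interval. So there is exactly one value $w_t(\Delta)>0$ at which the global minimizer jumps. There $\partial f/\partial w$ is discontinuous.

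Thus, slightly on the localized side of the boundary, increasing the area through $A_\times w_t^{-n/2}$ makes the conditioned process contract abruptly. The line $w_t(\Delta)$ ends at the critical point $(\Delta_c,w_c)$. The singularity is in the subleading term of the action, whose size $\eta A_\times^{2/n}$ still grows as a power of $T$.

\subsection{Leaving the window}

Suppose that $\delta\to0$ with $|\delta|\gg T^{-2/3}+a^{-2/n}$. Then $\mathcal B=o(|\delta|)$ uniformly in $\ell$. The logarithm in $\Psi$ is balanced by the second term if $\delta<0$, and by the third if $\delta>0$. The theorem gives the width
\begin{equation}
\ell_*=\frac1n\sqrt{\frac{n-1}{2(H_*-H)}}\quad(H<H_*),\qquad\qquad \ell_*=\frac{\pi n}{2}(H-H_*)\,T\quad(H>H_*).
\end{equation}
The duration of the localized path thus diverges with the exponent $1/2$. On the delocalized side the path occupies a fraction of the window which vanishes linearly at the boundary, so it is far from flat there.

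\subsection{Optimal path of the OFM}

The numerical results of Ref.~\cite{VM1} concern the path $h$ which minimizes $\|h\|^2/2$ subject to $\int_{-T}^Th^ndt=A$. Our estimates cover this problem too. Set $g=0$ and delete the terms with $\mathcal B$, $a$ and $\langle Z^n\rangle$. Equation~(\ref{expF}) is then Taylor's formula, and Eqs.~(\ref{expU}) and (\ref{pathwise}) follow as before.

Let $\Delta$ tend to a finite limit. Multiples of $x_{(\ell,0)}$, used as trial paths, bound the minimal action from above by Eq.~(\ref{scaling}) with $w=0$. Hence $h$ obeys Eq.~(\ref{nearopt}), and $\pm\tilde h=U+v$ as in Eq.~(\ref{nearbubble}). Equation~(\ref{pathwise}) gives
\begin{equation}
\tfrac12\|h\|^2\geq S_\theta+0.05\,N\|v\|_\ell^2-o(NE_\theta).
\end{equation}
Comparing the two bounds, we find that $\ell/\ell_0$ tends to the positive root of $z^3-\Delta z^2=1$, and that $\|v\|_\ell^2=o(\ell^{-2})$. The OFM therefore predicts a smooth crossover, with no jump. Since $\sup|v|^2\leq[v]^2+[v']^2\to0$, the rescaled optimal path converges to $U$ uniformly. At $H=H_*$, in the original units,
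\begin{equation}
\max|h|\simeq\left(\frac{A}{\pi\ell_0}\right)^{1/n},\qquad \text{full width at half maximum}\simeq2\sqrt{2^n-1}\;\ell_0,\qquad \ell_0^3=\frac{\pi(n-1)T}{4n\gamma^2}.
\end{equation}

For $n=3$ the exponents $-1/9$ and $1/3$ are close to the values $-0.097$ and $0.322$ fitted in Ref.~\cite{VM1}. At $A=1$, $\gamma=1/4$ and $T=10^3$ these formulas give the height $0.25$ and the full width $107$, whereas the fits give $0.23$ and $240$. We have not accounted for the difference in the width. The convergence is expected to be slow, as our error bounds are smaller than the retained terms only by a factor of order $(\ell_0/T)^{1/3}\approx0.3$.

\subsection{A generalization}

Consider a unit-variance process with spectral density proportional to $|\omega|^{1-2H}/(1+|\omega|^m)$, where $2/n<m\leq2$. The normalization only rescales $S_0$. The value $m=2$ enters the proof of the theorem in four places.

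\begin{enumerate}
\item Equation~(\ref{cov}) remains valid, because $1/(1+|\omega|^m)$ is the Fourier transform of a symmetric unimodal probability density (a mixture of symmetric stable densities).
\item The term $\ell^{-2}[v']^2$ in the norm becomes $\ell^{-m}[\,|\partial_y|^{m/2}v]^2$. The corresponding term in Eq.~(\ref{rho}) has dual norm $O(\ell^{-m})$, as the Fourier transform of $U^{p-1}$ is bounded and decays exponentially.
\item Equation~(\ref{logs}) now follows from $N\ell^{-m}+\ell^{2/p}\geq N^{2/(2+mp)}$.
\item Appendix~\ref{appB} uses $|\omega|^{2\delta}(1+|\omega|^m)\geq1$ for small $\delta\leq0$, which still holds.
\end{enumerate}

The theorem therefore holds with $\ell^{-m}$ in place of $\ell^{-2}$ in $E$, and with the second term of $\Psi$ replaced by $b_m\ell^{-m}$. Here
\begin{equation}
b_m=\frac{\int|\omega|^{2H-1+m}|\hat U|^2d\omega}{\int|\omega|^{2H-1}|\hat U|^2d\omega}\quad\text{at }H=H_* .
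\end{equation}
For $H=H_*$ and $a^{-2/n}\ll T^{-m/(1+m)}$ the width is $(\pi nmb_mT/4)^{1/(1+m)}$. Thus $\chi=1/(1+m)$ is set by the first correction to the low-frequency spectrum.

\section{Summary and Discussion}

We have reduced the large deviations of $A_n$ near the phase boundary of Ref.~\cite{VM1} to the minimization of the function (\ref{Psi}), with an error bound sharp enough to determine the width of the conditioned process. The boundary is the point where $n$ is the critical Sobolev exponent of the low-frequency action. All bubbles then have the same leading action, and small terms select the width. The finite window costs $\ell/T$ and the finite relaxation rate costs $1/\ell^2$, which explains the exponent $1/3$. Fluctuations around the bubble lower the action of wide bubbles. They change the exponent for $A\ll A_\times$, and they produce a first-order transition with a critical end point.

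The results concern the tail probability in the limit (\ref{limit}). They do not give the pre-exponential factor, and they do not cover a fixed distance from the boundary or a bounded $a$. It remains to be seen whether the first-order line, continued to bounded $a$, meets the DPT of Refs.~\cite{Smith,VM2}.

\appendix

\section{Fluctuations around a bubble}
\label{appA}

Here we prove Eqs.~(\ref{good})--(\ref{expU}) for admissible $\theta$. Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_\ell$, and let $k(y)=\mu^2\kappa(\ell y)$ be the covariance of $X$. For a function $\phi$,
\begin{equation}\label{dual}
\Big\langle\Big(\int\phi X\,dy\Big)^2\Big\rangle=\iint\phi(y)\phi(y')k(y-y')\,dy\,dy'=\frac{\|\phi\|_*^2}{N}.
\end{equation}
By Eq.~(\ref{Sob}), $\|\phi\|_*\leq C\|\phi\|_{L^{p/(p-1)}}$. By Eq.~(\ref{emb}), $\|\phi\|_*\leq C\|\phi\|_{L^{n'}}$ for $\phi$ supported in $I$, where $n'=n/(n-1)$.

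\emph{Moments.} Put $P_j=\langle(U+\mu Z)^j\rangle$ and $K=U+\mu$, so that $0\leq P_j\leq CK^j$. Equation~(\ref{B}) and $\mu^n|I|=J/a$ give
\begin{equation}\label{KB}
\mu^2\int_IU^{n-2}dy\leq C\mathcal B_\theta,\qquad \mu^2\int_IK^{n-2}dy\leq C(\mathcal B_\theta+1/a).
\end{equation}
Define
\begin{gather}
Q(X)=F(U+X)-\langle F(U+X)\rangle-nY(X),\qquad R(X)=\left[(U+X)^{n-1}-U^{n-1}\right]\mathbf 1_I,\\
\psi=(P_{n-1}-U^{n-1})\mathbf 1_I,\qquad V=\iint_{I\times I}K^{n-2}(y)K^{n-2}(y')k^2(y-y')\,dy\,dy'.
\end{gather}
We expand in Wick powers, $(U+X)^i=\sum_j\binom ijP_{i-j}\,{:}X^j{:}$. Wick powers of different orders are orthogonal, and those of order $j$ have covariance $j!\,k^j$. Using $0\leq k\leq\mu^2$ and $\mu\leq K$, we obtain
\begin{equation}\label{QR}
\langle Q^2\rangle\leq C\left(\|\psi\|_*^2/N+V\right),\qquad \langle\|R\|_*^2\rangle\leq\|\psi\|_*^2+CNV .
\end{equation}

Since $0\leq\psi\leq C\mu^2K^{n-3}$ and $\mu\leq K$, we have $\psi^{n'}\leq C\mu^2K^{n-2}$. By Eq.~(\ref{KB}),
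\begin{equation}
\|\psi\|_*^2\leq C(\mathcal B_\theta+1/a)^{2-2/n}=o(E_\theta),
\end{equation}
because $2-2/n\geq4/3>7/6$.

The kernel $k^2$ is nonnegative and positive semidefinite. Hence $V\leq C(V_U+V_\mu)$, where $V_U$ and $V_\mu$ are obtained by replacing $K$ by $U$ and by $\mu$. Equation~(\ref{dual}) and $k\leq\mu^2$ give
\begin{equation}
NV_\mu\leq\|\mu^{n-1}\mathbf 1_I\|_*^2\leq Ca^{-2+2/n}=o(E_\theta).
\end{equation}
For $V_U$ we use $\kappa^2\leq\kappa^{5/4}$ and Eq.~(\ref{cov}), which yield $Nk^2(y)\leq C\mu^2\ell^{-1/(2p)}|y|^{-5/(2p)}$. The convolution of $U^{n-2}$ with $|y|^{-5/(2p)}$ is bounded, since $5/(2p)<1<(2n-3/2)/p$. Therefore
\begin{equation}
NV_U\leq C\ell^{-1/(2p)}\mu^2\int_IU^{n-2}dy=o(E_\theta).
\end{equation}
As $1/N=o(E_\theta)$, Eq.~(\ref{QR}) now shows that $\langle|Q|\rangle$ and $\langle\|R\|_*^2\rangle$ are both $o(E_\theta)$.

Next, $p-n=O(|\delta|)$, so $|U^n-U^p|\leq C|\delta|(1+y^2)^{-3/4}$. It follows that
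\begin{equation}\label{meanF}
\langle F(U+X)\rangle=-\int_{y\notin I}U^ndy+J\mathcal B_\theta=-nY_*+o(E_\theta).
\end{equation}
Finally,
\begin{equation}\label{rho}
(U,X)_\ell-cY(X)=c\int\rho X\,dy,\qquad \rho=U^{p-1}-U^{n-1}\mathbf 1_I-\ell^{-2}\left(U^{p-1}\right)''.
\end{equation}
The $L^{p/(p-1)}$ norm of $\rho$ is at most $C(|\delta|+q^H+\ell^{-2})$. Since $2H\geq4/3-o(1)$, this gives $\|\rho\|_*^2=o(E_\theta)$.

\emph{The set $G$.} Let $G$ consist of the paths $g$ for which each of the seven quantities
\begin{equation}
|g|_n,\quad |Q(g)|,\quad \|R(g)\|_*^2,\quad |Y(g)|,\quad |Y_1(g)|,\quad |Y_2(g)|,\quad \Big|\int\rho g\,dy\Big|
\end{equation}
is at most $20$ times its mean. By Markov's inequality $\Prob(X\in G)\geq13/20$. Equation~(\ref{good}) follows from $\langle|X|_n\rangle\leq Ca^{-1/n}$ and Eq.~(\ref{dual}). For $X=g+v$ we have $|\int\rho X\,dy|\leq C\|\rho\|_*(N^{-1/2}+\|v\|_\ell)$, which proves Eq.~(\ref{expU}).

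Expanding $F$ in powers of $v$ and applying H\"older's inequality, we get
\begin{equation}
F(U+g+v)=\langle F(U+X)\rangle+nY(g+v)+Q(g)+n\int R(g)\,v\,dy+\binom n2\int_IU^{n-2}v^2dy+O\left(|g|_n|v|_n^2+|v|_n^3\right).
\end{equation}
Here $|\int R(g)v\,dy|\leq\|R(g)\|_*\|v\|_\ell=o(E_\theta+\|v\|_\ell^2)$. Together with Eqs.~(\ref{emb}) and (\ref{meanF}), this proves Eq.~(\ref{expF}).

\section{Nearly optimal paths are bubbles}
\label{appB}

Let $[\,\cdot\,]_0$ denote the norm $[\,\cdot\,]$ at $H=H_*$. We split a path as $h=h_<+h_>$. For $\delta\leq0$ we take $h_<=0$ and use $|\omega|^{2\delta}(1+\omega^2)\geq1$. For $\delta>0$ we let $h_<$ contain the frequencies $|\omega|<\omega_0=\delta/T$. Then $\sup|h_<|\leq C\omega_0^{1-H}\|h\|$ by the Cauchy-Schwarz inequality, and $\omega_0^{-\delta}=[1+o(1)]T^\delta$. In both cases
\begin{equation}\label{split}
[h_>]_0\leq[1+o(1)]\,T^{\delta_+}\|h\|,\qquad \|h_<\|_{L^n(-T,T)}\leq C\delta_+^{1-H}T^{\delta_+}\|h\| .
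\end{equation}
With Eq.~(\ref{Sob}) at $H_*$ this gives $\|h\|_{L^n(-T,T)}\leq CT^{\delta_+}\|h\|$. Rescaling and using Eq.~(\ref{adm}), we obtain Eq.~(\ref{emb}).

Now let $h$ obey Eq.~(\ref{nearopt}). By Eq.~(\ref{split}), the functions $A^{-1/n}h_>$ asymptotically saturate Eq.~(\ref{Sob}) at $H_*$, and all but $o(1)$ of their $L^n$ mass lies in $(-T,T)$. The stability statement in fact (i) provides $\theta$ and a sign with $|\tilde h\mp U|_n\to0$ and $q\to0$. Replacing $H_*$ by $H$ in the bubble changes it only by $o(1)$ in $L^n$. For odd $n$ the sign is plus, since $\int h^ndt>0$.

The bound $\sup|h|\leq\|h\|\leq CA^{1/n}$ gives $\sup|\tilde h|\leq C\ell^{1/n}$, so $\ell$ stays away from zero. Also $\ell<T$ eventually, because $q\to0$. Hence $\ell^\delta T^{-\delta_+}\leq1+o(1)$, and Eq.~(\ref{nearopt}) becomes
\begin{equation}\label{squeeze}
[\tilde h]^2+\ell^{-2}[\tilde h']^2\leq[1+o(1)]\,\ell^{2\delta}T^{-2\delta_+}[U]^2\leq[1+o(1)][U]^2 .
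\end{equation}
On the other hand, $U^{p-1}-U^{n-1}\mathbf 1_I\to0$ in $L^{p/(p-1)}$, so that
\begin{equation}
[U,\pm\tilde h]=\pm cY(\tilde h)+o(1)=[U]^2+o(1).
\end{equation}
Together with Eq.~(\ref{squeeze}) this forces $[\tilde h\mp U]\to0$, $\ell^\delta T^{-\delta_+}\to1$ and $\ell^{-2}[\tilde h']^2\to0$. The frequencies $1\leq|\omega|\leq2$ keep $[\tilde h']$ away from zero, so $\ell\to\infty$. Thus $\theta$ is admissible.

It remains to arrange $Y_1=Y_2=0$. Consider
\begin{equation}
\Phi(\ell',\tau')=\pm\,\ell'^{-H}\int U^{p-1}\!\left(\frac{y-\tau'}{\ell'}\right)\tilde h(y)\,dy .
\end{equation}
The $L^{p/(p-1)}$ norm of the test function does not depend on $(\ell',\tau')$. So $\Phi$ is uniformly within $o(1)$ of the same integral with $\pm\tilde h$ replaced by $U$. By H\"older's inequality the latter has a strict maximum at $(1,0)$, and it converges locally uniformly as $H\to H_*$. Hence $\Phi$ has a local maximum at a point $(1+o(1),o(1))$. We adjust $\theta$ accordingly, which preserves admissibility and the two limits in Eq.~(\ref{nearbubble}). Since $U/p+yU'=(U/p)\cos\varphi$ and $U'=-(U/p)\sin\varphi$, the two derivatives of $\Phi$ at its maximum are nonzero multiples of $Y_1(\tilde h)$ and $Y_2(\tilde h)$ in the adjusted variables. Both therefore vanish, which proves Eq.~(\ref{nearbubble}).

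\end{document}
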